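\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hopf Bifurcation for Fully Nonlinear Wave Equations\\ with Delay in Any Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a Hopf bifurcation theorem for fully nonlinear wave equations with delay on compact Riemannian manifolds of any dimension, including smooth bounded domains with the Dirichlet condition. Besides the usual spectral hypotheses we assume only that the linearized damping has a uniformly nonzero average along billiard rays. We obtain existence, local uniqueness, regularity and parameter dependence of the periodic solutions, and a formula for the bifurcation direction. Kmit and Recke proved such a theorem for semilinear equations on an interval and asked whether it extends to higher dimensions or to quasilinear equations.

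The solutions of amplitude $\eps$ are of class $C^k$ for $k\le \mathrm{const}/\eps$, and of class $C^\infty$ in the semilinear case. A quasilinear example shows that the order $1/\eps$ is optimal. On an interval the condition on rays is also necessary.
\end{abstract}

\section{Introduction}

\subsection{The problem}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge1$ with smooth, possibly empty, boundary. We consider
\begin{equation}\label{eq}
\p_t^2u-\Delta u=f\big(x,\la,u(t-\tau,x),J^2u(t,x)\big),\qquad x\in M,
\end{equation}
where $J^2u=(u,\p_tu,\nabla u,\p_t^2u,\nabla\p_tu,\nabla^2u)$. The boundary condition is $u=0$ on $\p M$. If $M$ is an interval, we also allow the Neumann condition at one or both ends. The real parameters $\tau$ and $\la$ may have either sign.

The function $f$ is $C^\infty$-smooth, and $f(x,\la,0,0)=0$. We suppose that $\p_t^2-\Delta$ is the principal part of the linearization at $u=0$, $\la=0$. Thus the right-hand side of \eqref{eq} has there a linearization of the form
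\begin{equation}\label{lin}
\beta(x)\p_tv+Vv+b_0(x)v+b_1(x)v(t-\tau,x)
\end{equation}
with a vector field $V$ on $M$. Any principal part $\p_t^2-\sum a^{ij}(x)\p_i\p_j$ with a positive definite matrix $(a^{ij})$ is covered by a suitable choice of $g$. We call \eqref{eq} \emph{semilinear} if the second derivatives of $u$ enter $f$ linearly, with coefficients depending only on $(x,\la)$.

Kmit and Recke \cite[Theorem 2]{KR} described the Hopf bifurcation from $u=0$ for semilinear equations on an interval. They left open whether their theorem has a counterpart in higher dimensions or for quasilinear equations, and what form it should take \cite[Remark 5]{KR}. We answer both questions.

There are two obstacles. First, integration along characteristics is not available for $n\ge2$. Second, the linearization at a periodic solution has a time-dependent principal part, while inverting a wave operator regains only one derivative. So this linearization is not a norm-small perturbation of the one at zero. We deal with both by constructing a multiplier which commutes with time shifts and tolerates $C^1$-small changes of the principal coefficients. It gives estimates that are uniform under truncation of the Fourier series in time, and no Nash--Moser iteration is needed.

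\subsection{Main results}
Put $\T=\R/2\pi\Z$ and $Y=\T\times M$. After rescaling time, solutions of period $2\pi/\om$ become solutions on $Y$ of
\begin{equation}\label{problem}
\om^2\p_t^2u-\Delta u=f\big(x,\la,u(t-\om\tau,x),J^2_\om u(t,x)\big),
\end{equation}
where $J^2_\om$ is $J^2$ with $\om\p_t$ in place of $\p_t$. The boundary condition is always understood. The operators
\[
P(\mu,\tau)=\mu^2-\mu\beta-b_0-b_1e^{-\mu\tau}-\Delta-V,\qquad\mu\in\C,
\]
are Fredholm of index zero from the complex $H^2(M)$-functions satisfying the boundary condition into $L^2(M)$. Our first three assumptions are those of \cite{KR}.

\medskip
{\bf(A1)} For some $\tau_0\in\R$ the kernel of $P(i,\tau_0)$ is spanned by one function $u_0\neq0$.

\medskip
{\bf(A2)} $P(ik,\tau_0)$ is injective for all $k\in\Z\setminus\{\pm1\}$.

\medskip
{\bf(A3)} Let $u_*$ be a unit vector of $L^2(M)$ orthogonal to the range of $P(i,\tau_0)$, and set
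\[
\sigma=\int_M(2i-\beta+\tau_0e^{-i\tau_0}b_1)u_0\overline{u_*},\qquad
\sigma_1=e^{-i\tau_0}\int_Mb_1u_0\overline{u_*}.
\]
Then $\sigma\ne0$ and $\rho:=\Im(\sigma_1/\sigma)\neq0$.

\medskip
The functions $u_0$ and $u_*$ are smooth by elliptic regularity. The fourth assumption concerns high frequencies. Let $\nu$ be the inward unit normal of $\p M$.

\begin{defn}
A \emph{ray} is a Lipschitz curve $\gamma:[0,T]\to M$ with $|\gamma'|=1$ a.e.\ whose covariant acceleration, in the sense of distributions, is $\nu(\gamma)$ times a finite nonnegative measure carried by $\{t:\gamma(t)\in\p M\}$.
\end{defn}

Thus rays are geodesics which are reflected at the boundary or glide along it. For $(x,\theta)\in TM$ put $a(x,\theta)=\beta(x)-\langle V(x),\theta\rangle$.

\medskip
{\bf(A4)} There are $T,c>0$ and $\iota\in\{\pm1\}$ such that
\[
\iota\int_0^Ta(\gamma,\gamma')\,dt\ge c\qquad\text{for every ray }\gamma:[0,T]\to M.
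\]

The damping $-\beta$ may change sign. If $V=0$ and $\beta\le0$, then (A4) is the geometric control condition of \cite{BLR} in averaged form. On an interval all rays run back and forth, and $V$ cancels over a round trip. So there (A4) means exactly that $\int_M\beta\,d\mathrm{vol}_g\ne0$.

Let $S_\varphi u(t,x)=u(t+\varphi,x)$ and
\[
\ell(u)=\frac1{\pi\|u_0\|_{L^2(M)}^2}\int_Yu\,e^{-it}\,\overline{u_0},\qquad\text{so that}\quad \ell\big(\Re(\zeta e^{it}u_0)\big)=\zeta\ \text{ for }\zeta\in\C .
\]

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}. Then there are $\eps_0>0$ and a $C^3$-map
\[
(\hat u,\hat\om,\hat\tau):[-\eps_0,\eps_0]^2\to C^3(Y)\times\R^2
\]
with the following properties.

{\rm(i) Existence.} For $\eps\ne0$ the function $\eps\hat u(\eps,\la)$ is a non-stationary solution of \eqref{problem} with $\om=\hat\om(\eps,\la)$ and $\tau=\hat\tau(\eps,\la)$.

{\rm(ii) Expansion.} We have $\ell(\hat u)\equiv1$, $\hat u(0,0)=\Re(e^{it}u_0)$, $\hat\om(0,0)=1$ and $\hat\tau(0,0)=\tau_0$. The functions $\hat\om$ and $\hat\tau$ are even in $\eps$.

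{\rm(iii) Local uniqueness.} There is $\delta>0$ such that every solution $u\ne0$ of \eqref{problem} with
\[
\|u\|_{C^3}+|\om-1|+|\tau-\tau_0|+|\la|<\delta
\]
satisfies $u=\eps S_\varphi\hat u(\eps,\la)$, $\om=\hat\om(\eps,\la)$ and $\tau=\hat\tau(\eps,\la)$ for some $\eps\in(0,\eps_0]$ and $\varphi\in\R$.

{\rm(iv) Regularity and smooth dependence.} For every $k\ge1$, the restriction of $(\hat u,\hat\om,\hat\tau)$ to $|\eps|\le\eps_0/k$, $|\la|\le\eps_0$ is a $C^k$-map into $C^k(Y)\times\R^2$.

{\rm(v) Semilinear case.} If \eqref{eq} is semilinear, then {\rm(iv)} holds on the whole square for every $k$, and {\rm(iii)} holds for $u\in C^2(Y)$ with $\|u\|_{C^1}$ in place of $\|u\|_{C^3}$.
\end{thm}

\begin{rem}
The theorem of \cite{KR} is the semilinear case with $M=[0,1]$ and $g=a_0(x)^{-2}dx^2$, where $a_0$ is the wave speed. Then (A4) is their condition (1.7). Their uniqueness statement is written with $\|u\|_\infty$, but its proof works with the first derivatives of $u$. That is the version contained in (v).
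\end{rem}

For the bifurcation direction we need no structural assumption on $f$. Let $f_2$ and $f_3$ be the second and third derivatives at $u=0$ of the map $u\mapsto f(x,0,u(t-\tau_0),J^2u)$, extended as complex multilinear maps. Put $\phi_1=e^{it}u_0$ and
\[
\phi_0=P(0,\tau_0)^{-1}f_2(\phi_1,\bar\phi_1),\qquad
\phi_2=e^{2it}P(2i,\tau_0)^{-1}\big(e^{-2it}f_2(\phi_1,\phi_1)\big).
\]

\begin{thm}\label{dir}
Under {\rm(A1)--(A4)} we have
$\p_\eps^2\hat\tau(0,0)=-\dfrac1{4\rho}\Re\dfrac\Gamma\sigma$, where
\[
\Gamma=\int_Me^{-it}\big(f_3(\phi_1,\phi_1,\bar\phi_1)+2f_2(\phi_1,\phi_0)+f_2(\bar\phi_1,\phi_2)\big)\overline{u_*}.
\]
\end{thm}

For the special nonlinearities of \cite[Theorem 4]{KR}, $\Gamma$ is the integral that appears there. Our factor $-1/(4\rho)$ differs from the factor $3/(8\rho)$ printed in the arXiv version of November 2020.

One might hope to drop (A4), or to obtain $C^\infty$-solutions in general. Neither is possible.

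\begin{thm}\label{sharp}
{\rm(i)} Let $M$ be an interval, and let \eqref{lin} be any expression satisfying {\rm(A1)--(A3)} but not {\rm(A4)}. If $f$ is this expression plus $\la\p_tu$, then the conclusion of Theorem \ref{main} is false.

{\rm(ii)} There is a quasilinear equation on the circle which satisfies {\rm(A1)--(A4)} and has the following property. For every large integer $l$ there is $\eps_l\in(0,2/l]$ with $\hat u(\eps_l,0)\notin C^{l+1}(Y)$.
\end{thm}

So the range $|\eps|\le\eps_0/k$ in Theorem \ref{main}(iv) is optimal up to the constant. We do not decide whether (A4) is necessary for every linearization when $n\geq2$. Nor do we treat the Neumann condition for $n\ge2$, or the stability of the periodic solutions.

Section \ref{s:mult} constructs the multiplier. Sections \ref{s:LS}--\ref{s:bif} prove Theorem \ref{main}. Theorems \ref{dir} and \ref{sharp} are proved in Sections \ref{s:dir} and \ref{s:sharp}.

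\subsection{Remarks on related work}
The closest results are \cite{KR} and its predecessor \cite{KR14} on semilinear first-order systems, both in one space dimension. It is stated in \cite{KR}, without proof, that their condition (1.7) cannot be omitted in general. Kosovali\'c and Pigott \cite{KP} treated symmetric semilinear equations with delay on intervals and cubes by Fourier series. For quasilinear hyperbolic equations without delay there is Renardy's centre manifold theorem \cite{Ren}. There is also a Hopf theorem in any dimension announced without proof by H.~Koch, which we know only from the account in \cite[Section 1.3]{KR}. Craig \cite{Cr} studied bifurcation of periodic solutions of nonlinear dissipative hyperbolic equations by the Nash--Moser method. Periodically forced waves with weak damping are studied in \cite{LR}.

For time-dependent coefficients, each further derivative of a periodic solution requires a further nonresonance condition; see \cite{KR26} and the references there. This is the mechanism behind Theorem \ref{sharp}(ii). Our example realizes it along the Hopf branch of an autonomous equation.

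The linear analysis uses ideas from the control of waves. Averages of the damping along rays, and their study by defect measures \cite{Ge}, go back to Lebeau \cite{Le}. The transport equation for such measures at a boundary is due to G\'erard and Leichtnam \cite{GL}. Burq, Dehman and Le Rousseau \cite{BDL} proved that observability survives small Lipschitz perturbations of the metric. The separation argument in Lemma \ref{escape} is of the kind introduced by Sullivan \cite{Su}.

\section{From the condition on rays to a multiplier}\label{s:mult}

Let $r$ be the distance to $\p M$, and fix $r_0>0$ such that $r$ is smooth on $\{r\le 2r_0\}$. Extend $\nu$ to a smooth vector field on $M$ which equals $\p_r$ for $r\le r_0$. We regard $M$ as part of a closed Riemannian manifold $\widetilde M$ of the same dimension. If $\p M=\emptyset$, all statements about the boundary are void.

\subsection{An escape function}
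Let $SM\subset BM\subset TM$ be the bundles of unit spheres and closed unit balls. Let $X$ be the geodesic vector field on $TM$, and let $X^\perp$ be differentiation in the fibres in the direction $\nu$.

\begin{lemma}\label{escape}
Assume {\rm(A4)}. There is a smooth function $w$ on $TM$, polynomial in the fibre variable and without zeros on $BM$, such that
\begin{equation}\label{w}
Xw+aw<0\ \text{ on }SM,\qquad X^\perp w<0\ \text{ on }BM|_{\p M}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal K_1=SM$ and $\mathcal K_2=BM|_{\p M}$. It suffices to find a smooth $\phi$ with $X\phi+\iota a>0$ on $\mathcal K_1$ and $X^\perp\phi>0$ on $\mathcal K_2$. Indeed, $-\iota e^{\iota\phi}$ then satisfies \eqref{w}, and so does any fibrewise polynomial close to it in $C^1(BM)$.

Suppose there is no such $\phi$. Then the affine space of pairs $(X\phi+\iota a,X^\perp\phi)$ misses the open cone of positive pairs in $C(\mathcal K_1)\times C(\mathcal K_2)$. The Hahn--Banach theorem gives nonnegative measures $\mu_j$ on $\mathcal K_j$, with sum $\mu$ of mass one, such that
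\begin{equation}\label{HB}
\int X\phi\,d\mu_1+\int X^\perp\phi\,d\mu_2=0\ \text{ for all }\phi,\qquad\int\iota a\,d\mu_1\le0.
\end{equation}
The choice $\phi=\langle\theta,\nu\rangle$ shows that $\mu_1\ne0$. Let $h=d\mu_1/d\mu\in[0,1]$, chosen with $h=0$ on $\mathcal K_2\setminus\mathcal K_1$ and $h=1$ on $\mathcal K_1\setminus\mathcal K_2$. Put $W=hX+(1-h)X^\perp$. After embedding $T\widetilde M$ in a Euclidean space, \eqref{HB} says that $\operatorname{div}(W\mu)=0$.

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. If $W$ is a bounded Borel vector field and $\mu$ is a probability measure with $\operatorname{div}(W\mu)=0$, then for each $S>0$ there is a probability measure on the absolutely continuous solutions $z:[0,S]\to\R^d$ of $z'=W(z)$ under which every $z(s)$ has law $\mu$.

Almost every such curve $z=(x,\theta)$ stays in the closed set $\mathcal K_1\cup\mathcal K_2$ and satisfies
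\[
x'=h\theta,\qquad D\theta/ds=(1-h)\nu(x).
\]
Put $t(s)=\int_0^sh(z)$. Then $x(s)=\gamma(t(s))$ for a Lipschitz curve $\gamma$. For almost every value of $t(s)$ we have $h(z(s))>0$ and $\gamma'(t(s))=\theta(s)$, hence $|\gamma'|=1$. The covariant acceleration of $\gamma$ is $\nu(\gamma)$ times the image of the measure $(1-h)\,ds$ under $t$. Since $h<1$ only over $\p M$, the curve $\gamma$ is a ray. By (A4),
\[
\int_0^S\iota a(z)h(z)\,ds=\int_0^{t(S)}\iota a(\gamma,\gamma')\,dt\ge\frac cT\,t(S)-C
\]
with $C$ independent of $z$ and $S$. Taking expectations gives
\[
S\int\iota a\,d\mu_1\ge\frac cT\,S\,\mu_1(\mathcal K_1)-C.
\]
For large $S$ this contradicts \eqref{HB}.
\end{proof}

\subsection{The multiplier}
Functions on $Y$ are real unless stated otherwise. We write $(\cdot,\cdot)$ for the scalar product of $L^2(Y)$, $\|\cdot\|_m$ for the norm of $H^m(Y)$, and $\|\cdot\|_{-1}$ for the norm of the dual of $H^1(Y)$. Let $H^2_B$ consist of the functions in $H^2(Y)$ that satisfy the boundary condition. Put
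\[
[v]^2=\|v\|_1^2+\|\nabla_{t,x}v\|^2_{L^2(\p Y)},\qquad \Box=\p_t^2-\Delta,
\]
\[
L_0=\Box-\beta\p_t-V-b_0-b_1S_{-\tau_0}.
\]
Let $G$ be a symmetric contravariant $C^1$-tensor on $Y$. We call $Q=G^{ij}\nabla_i\nabla_j$ \emph{admissible} if $G(dr,dr)=0$ for $r\le r_0$. This means that $Q$ contains no $\p_r^2$ near the boundary.

\begin{lemma}\label{mult}
Assume {\rm(A4)}. There are $c,C>0$ and a bounded operator $\MM:H^1(Y)\to L^2(Y)$ commuting with all $S_\varphi$ such that, for all $v\in H_B^2$ and all admissible $Q$,
\begin{gather}
c[v]^2\le(L_0v,\MM v)+C\big(\|L_0v\|_{-1}^2+\|v\|_0^2\big),\label{M1}\\
|(Qv,\MM v)|\le C\|G\|_{C^1}[v]^2,\qquad\|Qv\|_{-1}\le C\|G\|_{C^1}[v].\label{M2}
\end{gather}
\end{lemma}

\begin{proof}
The second bound in \eqref{M2} follows by one integration by parts. For a smooth vector field $Z$ on $Y$, integration by parts also gives the Rellich bound
\begin{equation}\label{Rel}
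|(Qv,Zv)|\le C\|G\|_{C^1}[v]^2,\qquad v\in H^2(Y).
\end{equation}

\emph{Case 1: $M$ is an interval $[0,D]$, parametrized by arclength.} Put
\[
w_\pm=w(x,\pm1),\quad a_\pm=a(x,\pm1),\quad R^\pm=\p_tv\mp\p_xv,\quad \MM v=w_+R^++w_-R^-.
\]
Then \eqref{M2} follows from \eqref{Rel}. We have $\Box v=(\p_t\pm\p_x)R^\pm$ and $\beta\p_tv+Vv=\frac12(a_+R^++a_-R^-)$. Hence
\begin{align*}
2(L_0v,\MM v)={}&-\sum_\pm\int_Y(\pm w_\pm'+a_\pm w_\pm)(R^\pm)^2+\int_\T\Big[w_+(R^+)^2-w_-(R^-)^2\Big]_{x=0}^{x=D}\\
&-\int_Y(w_+a_-+w_-a_+)R^+R^-+O(\|v\|_0\|v\|_1).
\end{align*}
Either boundary condition gives $(R^+)^2=(R^-)^2=|\nabla_{t,x}v|^2$ at the ends. By \eqref{w}, $w_+<w_-$ at $0$ and $w_+>w_-$ at $D$. So the first two terms together are at least $c[v]^2-C\|v\|_0^2$. Since $R^+R^-=(\p_tv)^2-(\p_xv)^2$, the third term equals $(\Box v,(w_+a_-+w_-a_+)v)+O(\|v\|_0\|v\|_1)$. It is therefore bounded by $C(\|L_0v\|_{-1}+\|v\|_0)\|v\|_1$, and \eqref{M1} follows.

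\medskip
\emph{Case 2: $M$ is not an interval.} Now $v=0$ on $\p Y$. Let $\eta=(\kappa,\xi)$ be dual to $(t,x)$. Let $\Lambda=|\xi|^2-\kappa^2$ be the symbol of $\Box$, and $H_\Lambda$ its Hamilton field. For $\kappa\ne0$ put $\theta=-\xi^\sharp/\kappa$. On the characteristic set $\Lambda=0$ we have $|\theta|=1$. Moreover $H_\Lambda\kappa=0$, and $H_\Lambda$ acts on functions of $(x,\theta)$ as $-2\kappa X$.

\emph{Construction.} Near $\p M$ write $\theta=\theta'+\theta_r\p_r$ with $\theta'\perp\p_r$. Substituting $\theta_r^2=1-|\theta'|^2$ in the polynomial $w$ gives
\[
w=w_0(x,\theta')+w_1(x,\theta')\theta_r\quad\text{on }SM.
\]
For $|\theta'|\le1$, $w_0$ is the mean of the values of $w$ at the two points $\theta'\pm(1-|\theta'|^2)^{1/2}\p_r$, and $w_1$ is the mean of $X^\perp w$ over the segment between them. So $w_0$ has the sign of $w$ and $w_1<0$, for $x$ in a thin collar inside $\{r<r_0\}$ and $|\theta'|$ at most slightly larger than $1$.

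Take a partition of unity $\sum\chi^2=1$ on $M$, subordinate to interior charts and to charts $(x',r)$ in that collar. To each $\chi$ we attach pairs $(\Psi,Z)$, where $\Psi$ is an operator of order zero with principal symbol $\psi$ and $Z$ is a vector field.
\begin{itemize}
\item In an interior chart, $\Psi$ is a pseudodifferential operator in $(t,x)$ with $\psi=\chi\sqrt{|w|}$, cut off to a neighbourhood of $|\theta|=1$. We take $Z=(\operatorname{sgn}w)\p_t$.
\item In a boundary chart we use two pairs. The operators are tangential, that is, pseudodifferential in $(t,x')$ with $r$ as a smooth parameter. We take $\psi=\chi\sqrt{|w_0|}$ with $Z=(\operatorname{sgn}w)\p_t$, and $\psi=\chi\sqrt{-w_1}$ with $Z=\nu$. Both symbols are cut off to a neighbourhood of $|\theta'|\le1$.
\end{itemize}
The symbols are real, even in $\eta$, independent of $t$, and zero near $\kappa=0$. So we can choose the operators $\Psi$ real, commuting with $S_\varphi$, and with kernels supported in their charts. They preserve $H^2_B$. If $iz$ denotes the symbol of $Z$, then $\sum\psi^2z=\kappa w$ on $\Lambda=0$.

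We add one more pair, $(\sqrt\delta\,I,\nu)$ with small $\delta>0$, and define
\[
\MM=\sum\Psi^*Z\Psi,\qquad \mathsf m=\sum\psi^2z .
\]
The operator $\beta\p_t+V$ has the symbol $i\kappa a(x,\theta)$. On $\Lambda=0$, $\kappa^2+|\xi|^2=1$, $x\in M$, we get from \eqref{w}
\begin{equation}\label{pos}
H_\Lambda\mathsf m-2\kappa a\,\mathsf m=-2\kappa^2(Xw+aw)+O(\delta)\ge c_0>0,
\end{equation}
once $\delta$ is fixed small enough.

\emph{Proof of \eqref{M2}.} We have
\[
(Qv,\Psi^*Z\Psi v)=(Q\Psi v,Z\Psi v)+([\Psi,Q]v,Z\Psi v).
\]
The first term is bounded by \eqref{Rel}. For the second we use Calder\'on's commutator estimate \cite[Section 3.6]{Ta}: if $\Psi$ is a classical pseudodifferential operator of order zero, then $[\Psi,b]\p_j$ is bounded on $L^2$ with norm at most $C\|b\|_{C^1}$. In a boundary chart we apply it for each fixed $r$. This is possible because every second-order term of an admissible $Q$ contains a tangential derivative. Hence $\|[\Psi,Q]v\|_0\le C\|G\|_{C^1}\|v\|_1$, and \eqref{M2} follows.

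\emph{Proof of \eqref{M1}.} For $v\in H^2_B$, Rellich's identity reads
\[
2(\Box v,Zv)=\int_YB_Z(dv)+\int_{\p Y}(Zr)(\p_rv)^2,
\]
where $B_Z$ is the quadratic form $H_\Lambda z-\Lambda\operatorname{div}Z$ in $\eta$. We apply it to each $\Psi v$. Since $Zr\ge0$ on $\p Y$ for all our pairs,
\begin{equation}\label{I}
2(L_0v,\MM v)\ge \mathcal I(v)+\delta\|\p_rv\|^2_{L^2(\p Y)},
\end{equation}
where
\[
\mathcal I(v)=\sum\Big(\int_YB_Z(d\Psi v)-2([\Box,\Psi]v,Z\Psi v)\Big)+2((L_0-\Box)v,\MM v).
\]
Near the boundary the coefficient of $\p_r^2$ in $\Box$ is $-1$. So $[\Box,\Psi]=\sum_iA_i\p_i+A$ with operators $A_i,A$ of order zero, tangential in boundary charts. In particular $|\mathcal I(v)|\le C\|v\|_1^2$.

Suppose \eqref{M1} fails for all $c$ and $C$. As $(L_0v,\MM v)\ge-C\|v\|_1^2$, there are then $v_j\in H^2_B$ with
\begin{equation}\label{contra}
[v_j]=1,\qquad\|L_0v_j\|_{-1}+\|v_j\|_0\to0,\qquad\limsup\,(L_0v_j,\MM v_j)\le0.
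\end{equation}
Extend $v_j$ by zero to $\widetilde Y=\T\times\widetilde M$. The extensions tend weakly to zero in $H^1(\widetilde Y)$. By \cite{Ge}, a subsequence has a defect measure. This is a finite measure $\mu\ge0$ on $\kappa^2+|\xi|^2=1$ such that, in charts,
\begin{equation}\label{defect}
(A\p_iv_j,\p_kv_j)\to\int\sigma_0(A)\,\eta_i\eta_k\,d\mu
\end{equation}
for every classical operator $A$ of order zero with principal symbol $\sigma_0(A)$. Its mass is $\lim\|v_j\|_1^2$, and it is carried by $x\in M$.

On $\widetilde Y$, the distribution $\Box v_j$ is the sum of three terms: the zero extension of $L_0v_j$, a term bounded in $L^2$, and a single layer on $\p Y$ with density bounded in $L^2(\p Y)$. By \eqref{contra} and Rellich's compactness theorem, the sequence $\Box v_j$ is relatively compact in $H^{-1}(\widetilde Y)$. It therefore tends to zero there, and $\mu$ is carried by $\Lambda=0$.

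It follows that \eqref{defect} also holds for tangential $A$. To see this, take a multiplier $A'$ of order zero whose symbol is $1$ near $\Lambda=0$ and $0$ near the directions $(\kappa,\xi')=0$. Then $(I-A')\p_iv_j\to0$ in $L^2$, after localization to the chart. Moreover $AA'$ is a pseudodifferential operator whose principal symbol is the product of the two symbols \cite[Theorem 18.1.35]{Ho}.

We can now pass to the limit in $\mathcal I(v_j)$. The operator $[\Box,\Psi]$ has principal symbol $-iH_\Lambda\psi$, so
\[
\mathcal I(v_j)\to\int\Big(\sum(\psi^2H_\Lambda z+2z\psi H_\Lambda\psi)-2\kappa a\,\mathsf m\Big)d\mu
=\int(H_\Lambda\mathsf m-2\kappa a\,\mathsf m)\,d\mu .
\]
By \eqref{pos} the limit is at least $c_0\lim\|v_j\|_1^2$. Hence \eqref{I} gives $\liminf2(L_0v_j,\MM v_j)\ge\min(c_0,\delta)$, which contradicts \eqref{contra}.
\end{proof}

\section{Lyapunov--Schmidt procedure}\label{s:LS}
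In Sections \ref{s:LS}--\ref{s:dir} we assume (A1)--(A4).

\subsection{Normalization and splitting of the equation}
Put $p=(\om,\tau,\la)$ and $p_0=(1,\tau_0,0)$, and write \eqref{problem} as
\[
F(u,p):=\mathcal F\big(x,\la,u(t-\om\tau),J_\om^2u\big)=0,
\]
so that $\p_uF(0,p_0)=L_0$.

Near $\p M$ let $z_{rr}$ be the argument of $\mathcal F$ that receives $\p_r^2u$. The other arguments involve at most one derivative in $r$. At $\la=0$ and the zero jet we have $\p\mathcal F/\p z_{rr}=-1$. By the implicit function theorem, for small $\la$ and small jets,
\[
\mathcal F=\varrho\cdot(\mathcal F_1-z_{rr}).
\]
Here $\mathcal F_1$ does not depend on $z_{rr}$, and $\varrho$ is smooth and equals $1$ at $\la=0$ and the zero jet. We multiply $\mathcal F$ by $\chi/\varrho+1-\chi$, where $\chi(x)$ is a cutoff in the collar $\{r<2r_0\}$ with $\chi=1$ for $r\le r_0$. This changes neither the small solutions nor $\p_uF(0,\om,\tau,0)$. In the semilinear case $\varrho$ depends only on $(x,\la)$, so the equation stays semilinear and no smallness of $u$ is needed. Thus we may assume that
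\begin{equation}\label{norm}
\mathcal F=\mathcal F_1-z_{rr}\quad\text{for }r\le r_0.
\end{equation}

For small $u$ and $p$ near $p_0$ we then have $\p_uF(u,p)=L_0+Q+R$ with $Q$ admissible and
\begin{equation}\label{small}
\|G\|_{C^1}+\|R\|_{H^1\to L^2}\le C(\|u\|_{C^3}+|p-p_0|).
\end{equation}
The change of the delay is included in $R$, because $\|S_\varphi v-S_{\varphi'}v\|_0\le|\varphi-\varphi'|\,\|v\|_1$. In the semilinear case \eqref{small} holds with $\|u\|_{C^1}$ in place of $\|u\|_{C^3}$.

We use Schmidt's form of the reduction. Put $Kv=\Re(\ell(v)e^{it}u_*)$. By (A1) and (A2), the operator $L_0+K$ is invertible on each Fourier mode in $t$. The equation $F(u,p)=0$ is equivalent to the following system for $u$ and $\zeta\in\C$:
\begin{gather}
F(u,p)+Ku=\Re(\zeta e^{it}u_*),\label{ext}\\
\ell(u)=\zeta.\label{int}
\end{gather}

\subsection{Uniform estimates for the linearization}
For $1\le N\le\infty$ let $\Pi_N$ be the projection onto the Fourier modes $|k|\le N$ in $t$, and let $E_N=\Pi_NH^2_B$. This projection commutes with $L_0$, $K$, $\MM$ and all time-independent differential operators. It is a contraction in all our Sobolev norms.

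For $m\ge2$, $\vartheta>0$ and $v\in H^m\cap H^2_B$ we have the standard estimates
\begin{gather}
\|v\|_m\le C_m\big(\|L_0v\|_{m-2}+\|\p_tv\|_{m-1}+\|v\|_0\big),\label{ell}\\
\|\p_tv\|_{m-1}\le\vartheta\|v\|_m+C_{m,\vartheta}\|\p_t^mv\|_0.\label{interp}
\end{gather}
The first is the elliptic estimate for $-\p_t^2-\Delta$. The second follows by interpolation in $x$ for each Fourier coefficient.

\begin{lemma}\label{apriori}
There are $\delta_0,C_0>0$ with the following property. Let $Q$ be admissible and let $\|G\|_{C^1}+\|R\|_{H^1\to L^2}\le\delta_0$. Let $1\le N\le\infty$ and $T=\Pi_N(L_0+Q+R+K)$. Then for all $v\in E_N$
\begin{gather}
\|v\|_1\le C_0\|Tv\|_0,\label{A1}\\
\|v\|_2\le C_0\big(\|Tv\|_0+\|\p_tv\|_1\big).\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
We insert $L_0v=Tv-\Pi_N(Q+R+K)v$ in \eqref{M1}. Since $\Pi_N\MM v=\MM v$, we have $(\Pi_NQv,\MM v)=(Qv,\MM v)$. For small $\delta_0$ the terms with $Q$ and $R$ are absorbed by means of \eqref{M2}. This gives
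\begin{equation}\label{semi}
[v]\le C(\|Tv\|_0+\|v\|_0)
\end{equation}
uniformly in $N$.

Suppose \eqref{A1} fails for all $\delta_0$ and $C_0$. Then there are $N_j$, perturbations $(G_j,R_j)\to0$ and $v_j\in E_{N_j}$ with $\|v_j\|_1=1$ and $\|T_jv_j\|_0\to0$. We may assume that $N_j$ is constant or tends to infinity, and that $v_j\to v$ weakly in $H^1$ and strongly in $L^2$. By \eqref{semi}, $v\ne0$ and $[v_j]$ is bounded. So \eqref{M2} gives $\|(L_0+K)v_j\|_{-1}\to0$. Hence $v$ is a weak solution of $(L_0+K)v=0$ with the boundary condition. All its Fourier coefficients vanish, a contradiction.

Estimate \eqref{A2} follows from \eqref{ell} with $m=2$, from \eqref{A1}, and from $\|Qv\|_0\le C\delta_0\|v\|_2$.
\end{proof}

Fix $\delta_1>0$ such that the right-hand side of \eqref{small} is at most $\delta_0$ whenever $\|u\|_{C^3}\le\delta_1$ and $|p-p_0|\le\delta_1$, and likewise with $\|u\|_{C^1}$ in the semilinear case.

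\section{The external equation}\label{s:ext}

\begin{lemma}\label{external}
There are $c_2>0$, a ball $B\subset\C\times\R^3$ centred at $(0,p_0)$, and a map $U\in C^4(B;C^4(Y))$ such that the following holds.

{\rm(i)} For $(\zeta,p)\in B$, $U(\zeta,p)$ is the unique solution of \eqref{ext} with $\|u\|_{C^3}\le\delta_1$. In the semilinear case it is the unique $C^2$-solution with $\|u\|_{C^1}\le\delta_1$.

{\rm(ii)} For every $k$, $U$ is a $C^k$-map into $C^k(Y)$ on $B\cap\{|\zeta|<c_2/k\}$, and on all of $B$ in the semilinear case.
\end{lemma}

\begin{proof}
Write $q=(\zeta,p)$, and consider the truncated equation
\begin{equation}\label{gal}
\Pi_NF(u,p)+Ku=\Re(\zeta e^{it}u_*),\qquad u\in E_N.
\end{equation}
For two solutions $u,\tilde u$ in the $\delta_1$-ball we have $F(u,p)-F(\tilde u,p)=\bar L(u-\tilde u)$, where $\bar L$ is the mean of $\p_uF$ over the segment between them. Lemma \ref{apriori} applies to $\bar L$, so $u=\tilde u$. With $N=\infty$ this is the uniqueness statement. Comparing a solution with $0$ in the same way gives
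\begin{equation}\label{low}
\|u\|_1\le C|\zeta|.
\end{equation}

From now on $N<\infty$. We put $s=n+7$, $L=\p_uF(u,p)$ and $T=\Pi_N(L+K)$. Constants are independent of $N$ unless indicated. We shall use the following consequence of Sobolev's embedding theorem, valid for $m\ge s-1$. When $F(u,p)$ is differentiated at most $m$ times, each resulting product has at most one factor in which $J^2u$ is differentiated more than $m/2$ times. All other such factors are bounded in $L^\infty$ by $C\|u\|_m$, because $m/2+2+(n+1)/2<m$.

\begin{claim}\label{c1}
There is a ball $B$, independent of $N$, on which \eqref{gal} has a solution $u_N(q)$ with $\|u_N(q)\|_s\le C|\zeta|$. The map $u_N:B\to H^s$ is smooth, and all $\p_q^\alpha u_N(q)$ belong to $C^\infty(Y)$.
\end{claim}

\emph{Proof of Claim.} Let $\|u\|_s\le\delta_2$ and $|p-p_0|\le\delta_2$, where $\delta_2$ is small; in particular $\|u\|_{C^3}\le\delta_1$. Since $H^{s-2}$ is an algebra,
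\begin{equation}\label{alg}
\|F(u,p)-L_0u\|_{s-2}\le C\delta_2\|u\|_s,\qquad\|(L-L_0)v\|_{s-2}\le C\delta_2\|v\|_s.
\end{equation}
Suppose that $u$ solves \eqref{gal}. By the observation above,
\[
\|\p_t^{s-1}F(u,p)-L\p_t^{s-1}u\|_0\le C\|u\|_s^2.
\]
So \eqref{A1} gives $\|\p_t^{s-1}u\|_1\le C(|\zeta|+\|u\|_s^2)$. Combining this with \eqref{ell}, \eqref{interp}, \eqref{low} and \eqref{alg}, we get $\|u\|_s\le C|\zeta|+C\delta_2\|u\|_s$. For small $\delta_2$, therefore,
\begin{equation}\label{base}
\|u\|_s\le C|\zeta|.
\end{equation}

Time shifts act smoothly on $E_N$. So the left-hand side of \eqref{gal} is a smooth map from a neighbourhood of $(0,p_0)$ in $(E_N\cap H^s)\times\R^3$ into $\Pi_NH^{s-2}$, with derivative $T$ in $u$. By \eqref{ell}, \eqref{interp}, \eqref{alg} and \eqref{A1}, we have $\|v\|_s\le C_N\|Tv\|_{s-2}$. The same bound holds along the segment from $L_0+K$ to $T$. As $L_0+K$ is an isomorphism between these spaces, so is $T$, by the method of continuity.

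Choose $B$ so small that $|p-p_0|<\delta_2$ and $C|\zeta|<\delta_2$ on $B$, with $C$ from \eqref{base}. Consider the set of $q\in B$ for which \eqref{gal} has a solution with $\|u\|_s\le\delta_2$. It contains $(0,p_0)$. It is closed in $B$ by weak compactness, and open by \eqref{base} and the implicit function theorem. Hence it equals $B$, and uniqueness shows that $u_N$ is smooth in $q$.

Finally, the finitely many Fourier coefficients of $u_N$ solve a smooth strongly elliptic system on $M$. Those of $\p_q^\alpha u_N$ solve its linearization with smooth right-hand sides, by induction on $\alpha$. So they are smooth by elliptic regularity. $\Box$

\medskip
In the next claim $u=u_N(q)$, and ``bounded'' means bounded uniformly in $N$ and in $q$ from the set under consideration.

\begin{claim}\label{c2}
There is $c_1>0$, independent of $m$, with the following property. Let $m\ge1$, and let $q$ range over $B\cap\{m|\zeta|\le c_1\}$, or over $B$ in the semilinear case.

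{\rm(a)} If $m\ge s$ and $u$ is bounded in $H^m$, then $u$ is bounded in $H^{m+1}$.

{\rm(b)} Let $u$ be bounded in $C^{m+2}$, and let $v=v_N(q)\in E_N$ be smooth functions on $Y$. If $v$ and $Tv$ are bounded in $H^m$, then $v$ is bounded in $H^{m+1}$.
\end{claim}

\emph{Proof of Claim.} In case (a) put $v=u$ and $\mathcal G=F(u,p)$. In case (b) put $\mathcal G=Lv$. In both cases $v$ and $\Pi_N\mathcal G$ are bounded in $H^m$.

Fix a finite family consisting of $\p_t$ and of vector fields on $M$ tangent to $\p M$. We choose the latter so that they span $TM$ for $r\ge r_0/2$ and span the tangent spaces of the level sets of $r$ for $r\le r_0/2$, being tangent to those level sets there. Let $Z$ be any product of $m-1$ members of this family. Then $Zv\in E_N$. The chain and product rules give
\begin{equation}\label{comm}
Z\mathcal G=LZv+O(1),\qquad
\p_t^m\mathcal G=L\p_t^mv+m\dot L\,\p_t^{m-1}v+O(1).
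\end{equation}
Here $\dot L$ is $L$ with its coefficients differentiated in $t$. The terms $O(1)$ contain derivatives of $v$ of order at most $m$ and are bounded in $L^2$.

\emph{Time derivatives.} Let $y=\p_t^{m-1}v$. By \eqref{comm}, $Ty=O(1)$ and $T\p_ty=-m\Pi_N\dot Ly+O(1)$. So \eqref{A2} and \eqref{A1} give
\[
\|y\|_2\le C_0\|Ty\|_0+C_0^2\|T\p_ty\|_0\le C_0^2\,m\|\dot Ly\|_0+O(1).
\]
By \eqref{base}, $\|\dot Ly\|_0\le C\|u\|_{C^3}\|y\|_2\le C_1|\zeta|\,\|y\|_2$, where $C_1$ does not depend on $m$. With $c_1=1/(2C_0^2C_1)$ we conclude that $\|y\|_2$ is bounded. In the semilinear case $\dot L$ has order one, so $\dot Ly=O(1)$ and no restriction on $\zeta$ is needed. In either case $\|\p_t^{m+1}v\|_0$ is bounded.

\emph{Other derivatives.} By \eqref{comm} and \eqref{A2},
\[
\|Zv\|_2\le C(1+\|\p_tv\|_m).
\]
This controls all derivatives of order $m+1$, except those in the collar with more than two factors $\p_r$. By \eqref{norm}, in the collar $\p_r^2v=-\Pi_N\mathcal G+\Pi_N\mathcal G_1$, where $\mathcal G_1$ involves at most one derivative of $v$ in $r$. Differentiate this identity $m-1$ times, $i$ times of them in $r$. The result bounds the derivatives of order $m+1$ with $i+2$ factors $\p_r$ by those with at most $i+1$ such factors, up to $O(1)$. Induction on $i$ gives
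\[
\|v\|_{m+1}\le C(1+\|\p_tv\|_m).
\]
Now \eqref{interp} and the bound for $\p_t^{m+1}v$ finish the proof. $\Box$

\medskip
Fix $k\ge4$ and put $l=2k+n+4$. We restrict $q$ by $(l+n+4)|\zeta|\le c_1$; no restriction is made in the semilinear case. By Claims \ref{c1} and \ref{c2}(a), $u_N$ is bounded in $H^{l+n+4}\subset C^{l+2}$. We show by induction on $|\alpha|\le k+1$ that
\begin{equation}\label{par}
\p_q^\alpha u_N\ \text{ is bounded in }H^{l-|\alpha|}.
\end{equation}
Let $\alpha\neq0$ and apply $\p_q^\alpha$ to \eqref{gal}. This expresses $T\p_q^\alpha u_N$ as $\Pi_N$ of a sum of products. Their factors are functions bounded in $C^l$, components of $J^2\p_q^{\alpha'}u_N$, and time shifts of $\p_t^i\p_q^{\alpha'}u_N$, where $|\alpha'|<|\alpha|$ and $i+|\alpha'|\le|\alpha|$. By the induction hypothesis all factors are bounded in the algebra $H^{l-|\alpha|-1}$. Now \eqref{A1} and Claim \ref{c2}(b) with $m=1,\dots,l-|\alpha|-1$ give \eqref{par}.

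Since $H^{l-k-1}\subset C^{k+1}$, all $\p_q^\alpha u_N$ with $|\alpha|\le k+1$ are bounded in $C^{k+1}(Y)$. By the Arzel\`a--Ascoli theorem a subsequence converges as $N\to\infty$ to a $C^k$-map $U$ with values in $C^k(Y)$. The limit solves \eqref{ext} and satisfies $\|U\|_{C^3}\le\delta_1$. By uniqueness it does not depend on $k$. The restriction on $\zeta$ holds if $|\zeta|<c_2/k$ with a suitable $c_2$. It remains to shrink $B$ so that the case $k=4$ applies on all of $B$.
\end{proof}

\section{The bifurcation equation}\label{s:bif}
We now prove Theorem \ref{main}. Since $\ell(S_\varphi u)=e^{i\varphi}\ell(u)$, the uniqueness in Lemma \ref{external} gives
\[
U(0,p)=0,\qquad U(e^{i\varphi}\zeta,p)=S_\varphi U(\zeta,p).
\]
Hence, up to time shifts, the small nonzero solutions of \eqref{problem} are the functions $U(\eps,p)$ with $\eps>0$ and $\ell(U(\eps,p))=\eps$. For real $\eps$ put
\[
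\widetilde U(\eps,p)=\int_0^1\p_\eps U(s\eps,p)\,ds,\qquad H(\eps,p)=\ell(\widetilde U(\eps,p))-1,
\]
so that $U=\eps\widetilde U$. We have to solve $H=0$. The function $H$ is of class $C^3$. The equivariance with $\varphi=\pi$ shows that it is even in $\eps$.

Differentiating \eqref{ext} at $\eps=0$ gives
\[
(\p_uF(0,p)+K)\widetilde U(0,p)=\Re(e^{it}u_*).
\]
Let $\la=0$. By \eqref{A1} only the modes $k=\pm1$ occur, so $\widetilde U(0,p)=\Re(e^{it}\phi_p)$ with
\[
P(i\om,\tau)\phi_p=-H(0,p)\,u_*.
\]
At $p=p_0$ the unique solution is $\phi_{p_0}=u_0$, and $H(0,p_0)=0$. Take the scalar product of the last equation with $u_*$ and differentiate at $p_0$. As $u_*$ is orthogonal to the range of $P(i,\tau_0)$, we obtain
\[
\p_\om H(0,p_0)=-i\sigma,\qquad\p_\tau H(0,p_0)=-i\sigma_1.
\]
By (A3) these two numbers are linearly independent over $\R$.

The classical implicit function theorem now solves $H=0$ near $(0,p_0)$ uniquely by $C^3$-functions $\om=\hat\om(\eps,\la)$ and $\tau=\hat\tau(\eps,\la)$ on a square $[-\eps_0,\eps_0]^2$. They are even in $\eps$. With $\hat u=\widetilde U(\eps,\hat\om,\hat\tau,\la)$ we get (i)--(iii), and the uniqueness statement in (v).

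We take $\eps_0<c_2/2$, and so small that the Jacobian of $H$ in $(\om,\tau)$ is invertible along the whole solution family. Then $\hat\om$, $\hat\tau$ and $\hat u$ are as smooth as $\widetilde U$. Since $\eps_0/k<c_2/(k+1)$, Lemma \ref{external}(ii) with $k+1$ in place of $k$ gives (iv) and the rest of (v). $\Box$

\section{The bifurcation direction}\label{s:dir}

\subsection{Proof of Theorem \ref{dir}}
We return to the equation \eqref{problem} in its original form, with $\la=0$. By Theorem \ref{main},
\[
\eps\hat u=\eps v_1+\eps^2v_2+\eps^3v_3+o(\eps^3),\quad
\hat\om=1+\om_2\eps^2+o(\eps^2),\quad
\hat\tau=\tau_0+\tau_2\eps^2+o(\eps^2).
\]
Here $v_1=\frac12(\phi_1+\bar\phi_1)$ and $\ell(v_2)=0$. The terms of order $\eps^2$ give $L_0v_2=\frac12f_2(v_1,v_1)$, hence
\[
v_2=\tfrac18(\phi_2+2\phi_0+\bar\phi_2).
\]
The terms of order $\eps^3$ give
\[
L_0v_3+(\om_2\p_\om+\tau_2\p_\tau)\p_uF(0,p_0)v_1=f_2(v_1,v_2)+\tfrac16f_3(v_1,v_1,v_1).
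\]
Take the coefficient of $e^{it}$ and its scalar product with $u_*$. The term with $v_3$ drops out, and we get
\[
\tfrac i2(\sigma\om_2+\sigma_1\tau_2)=\tfrac1{16}\Gamma.
\]
Dividing by $\sigma$ and taking real parts yields $-\rho\tau_2=\frac18\Re(\Gamma/\sigma)$. Since $\p_\eps^2\hat\tau(0,0)=2\tau_2$, the theorem follows. $\Box$

\subsection{Example}
Let $M$ be any smooth bounded domain, with Dirichlet eigenvalues $\Lambda_1<\Lambda_2\le\dots$. Consider
\[
\p_t^2u-\operatorname{div}\big((1+|\nabla u|^2)\nabla u\big)+\p_tu+u(t-\tau)+(1-\Lambda_1)u=0,\qquad\tau_0=\pi/2.
\]
Condition (A4) holds because $a\equiv-1$. The eigenvalues of $P(ik,\tau_0)$ are
\[
\Lambda_j-\Lambda_1+1-k^2+ik+(-i)^k.
\]
They vanish only for $j=1$ and $k=\pm1$. Let $u_0=u_*$ be the real normalized first eigenfunction. Then $\sigma=1+i(2+\pi/2)$, $\sigma_1=i$ and $\rho=|\sigma|^{-2}$. So Theorem \ref{main} applies. Moreover $\Gamma=-6\int_M|\nabla u_0|^4$, and therefore
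\[
\p_\eps^2\hat\tau(0,0)=\frac32\int_M|\nabla u_0|^4>0.
\]
The bifurcation is supercritical.

\section{Sharpness of the results}\label{s:sharp}

\subsection{Proof of Theorem \ref{sharp}(i)}
Let $M=[0,D]$ in arclength, so that $\int_0^D\beta\,dx=0$. For large $s>0$ and $|\la|\le1$, let $\phi$ solve
\[
(P(is,\tau_0)-i\la s)\phi=0
\]
with the boundary condition at $x=0$. Put $R^\pm=is\phi\mp\phi'$, and normalize $\phi$ by $R^-(0)=1$. The boundary conditions read $R^+(0)=\iota_0R^-(0)$ and $R^+(D)=\iota_DR^-(D)$ with signs $\iota_0,\iota_D$.

Put $a_\pm=\la+a(x,\pm1)$ and $y^\pm=e^{\pm isx}R^\pm$. Then
\[
\pm\p_xy^\pm=\tfrac12a_\pm y^\pm+\tfrac12e^{\pm2isx}a_\mp y^\mp+O(|y|/s).
\]
By Gronwall's lemma the functions $y^\pm$ are uniformly bounded in $C^1$. One integration by parts shows that the oscillating terms contribute $O(1/s)$. Hence
\[
y^\pm(D)=y^\pm(0)\exp\Big(\pm\frac12\int_0^Da_\pm\Big)+O(1/s).
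\]
Since $\frac12\int_0^D(a_++a_-)=\la D$, the boundary condition at $D$ takes the form
\[
e^{(\la-2is)D}=\iota_0\iota_D+O(1/s),
\]
with a remainder that is continuous in $(s,\la)$. Taking logarithms and applying Brouwer's fixed point theorem, we find solutions $(s_j,\la_j)$ with $s_j\to\infty$ and $\la_j\to0$. Let $\phi_j$ be the corresponding functions, and put $k_j=\lfloor s_j\rfloor$ and $\om_j=s_j/k_j\to1$.

Every multiple of $\Re(e^{ik_jt}\phi_j)$ solves the linear problem \eqref{problem} with parameters $(\om_j,\tau_0,\la_j)$. These solutions can be taken nonzero and arbitrarily small in $C^3$, and $\ell$ vanishes on them. This is incompatible with parts (ii) and (iii) of Theorem \ref{main}. $\Box$

\subsection{Proof of Theorem \ref{sharp}(ii)}
On $M=\R/2\pi\Z$ consider
\begin{equation}\label{ex}
\p_t^2u-\p_x^2u=-\tfrac34\p_tu-\tfrac14\p_xu-u(t-\tau)+u(\p_x^2u+u)+h(\p_xu,u),
\end{equation}
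with $\tau_0=\pi/2$. The function $h\in C^\infty(\R^2)$ will be chosen below and will vanish to infinite order at $0$.

Condition (A4) holds because $a=-\frac34\pm\frac14<0$. The operator $P(ik,\tau_0)$ multiplies $e^{ijx}$ by
\[
j^2-k^2+\tfrac i4(3k+j)+(-i)^k.
\]
For even $k$ the imaginary part vanishes only if $j=-3k$, and then the real part is $8k^2\pm1\ne0$. For odd $k$ the real part vanishes only if $j=\pm k$, and then the imaginary part vanishes only if $j=k=\pm1$. So (A1) and (A2) hold with $u_0=e^{ix}$. Up to a common positive factor, $\sigma=\frac34+i(2+\frac\pi2)$ and $\sigma_1=i$. This gives (A3).

A wave $u=W(t+x)$ solves \eqref{ex} with $\tau=\pi/2$ if and only if
\begin{equation}\label{tw}
E[W](y):=W'(y)+W(y-\tfrac\pi2)-W(y)\big(W''(y)+W(y)\big)=h(W'(y),W(y)).
\end{equation}
Fix an integer $l\ge4$, and put $W_0=l^{-1}\sin y$. Then $E[W_0]=0$. We perturb $W_0$ at the four points $y_i=i\pi/2$, $i=0,1,2,3$, which the delay permutes.

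\emph{Step 1: formal solutions.} Consider four formal Taylor series at the points $y_i$ which agree with those of $W_0$ up to order $l$. For $m\ge l$ we have
\begin{align*}
E^{(m)}(y_0)&=(1-m/l)\,W^{(m+1)}(y_0)+\dots,\\
E^{(m)}(y_2)&=(1+m/l)\,W^{(m+1)}(y_2)+\dots,\\
E^{(m-1)}(y_i)&=-W_0(y_i)\,W^{(m+1)}(y_i)+\dots,\qquad i=1,3.
\end{align*}
The dots stand for polynomials in the derivatives of order at most $m$ at the four points. The lower derivatives of $E$ involve only coefficients of order at most $l$, so they vanish as they do for $W_0$.

The factors on the right are nonzero, except the first one for $m=l$. We may therefore add an arbitrary number $\delta\neq0$ to $W_0^{(l+1)}(y_0)$, keep the other three derivatives of order $l+1$, and determine all higher derivatives recursively so that $E$ vanishes formally at all four points. The changes in the Taylor coefficients are polynomials in $\delta$ which vanish at $\delta=0$.

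\emph{Step 2: a piecewise smooth function.} By Borel's lemma there is a periodic function $W_l$, smooth on each of the four closed arcs between the points $y_i$, with the following Taylor series. From the left they are those of $W_0$, and from the right they are those of Step 1. We can arrange that $W_l\to W_0$ in $C^{l+2}$ on each arc as $\delta\to0$. Then $W_l\in C^l\setminus C^{l+1}$. The function $E[W_l]$ is smooth on each arc and vanishes to infinite order at the points $y_i$ from both sides. It tends to zero in $C^l$ as $\delta\to0$.

\emph{Step 3: choice of $h$.} For small $\delta$ the curve $y\mapsto(W_l',W_l)$ is close to the circle of radius $1/l$. Its polar angle $\vartheta(y)$ is a $C^1$-diffeomorphism of the circle, smooth on each closed arc and $C^{l+1}$-close to the identity there. Since $E[W_l]$ is flat at the points $y_i$, the function $E[W_l]\circ\vartheta^{-1}$ is $C^\infty$-smooth. It also tends to zero in $C^l$ as $\delta\to0$.

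Fix smooth cutoffs $\chi_l$ with pairwise disjoint supports in $(0,\infty)$ and with $\chi_l=1$ near $1/l$. For $z\in\R^2$ put
\[
h_l(z)=\chi_l(|z|)\,E[W_l]\big(\vartheta^{-1}(\arg z)\big).
\]
Choose $\delta=\delta_l\ne0$ so small that $\|h_l\|_{C^l}\le2^{-l}$, that $\|W_l-W_0\|_{C^3}\le l^{-2}$, and that $\chi_l(|z|)=1$ along the curve. Then $h=\sum_{l\ge4}h_l$ converges in every $C^k$ and vanishes to infinite order at $0$. With this $h$, every $W_l$ solves \eqref{tw}.

The solutions $u_l=W_l(t+x)$ of \eqref{ex} tend to zero in $C^3$. For large $l$, Theorem \ref{main}(iii) shows that $u_l$ is a time shift of $\eps_l\hat u(\eps_l,0)$ with $0<\eps_l=|\ell(u_l)|\le2/l$. Since $u_l\notin C^{l+1}(Y)$, the proof is complete. $\Box$

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
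\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992).
\bibitem{BDL} N. Burq, B. Dehman, J. Le Rousseau, Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold, arXiv:2306.01023; Measure and continuous vector field at a boundary I, II, preprints, 2024.
\bibitem{Cr} W. Craig, A bifurcation theory for periodic solutions of nonlinear dissipative hyperbolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 10 (1983), 125--167.
\bibitem{Ge} P. G\'erard, Microlocal defect measures, \emph{Comm. Partial Differential Equations} 16 (1991).
\bibitem{GL} P. G\'erard, \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, \emph{Duke Math. J.} 71 (1993).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
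\bibitem{KR14} I. Kmit, L. Recke, Hopf bifurcation for semilinear dissipative hyperbolic systems, \emph{J. Differential Equations} 257 (2014).
\bibitem{KR} I. Kmit, L. Recke, Hopf bifurcation for general 1D semilinear wave equations with delay, arXiv:2011.06824. Numbers refer to the version of November 2020.
\bibitem{KR26} I. Kmit, L. Recke, Higher regularity of time-periodic solutions to nonautonomous hyperbolic problems: away from resonances, arXiv:2608.30658.
\bibitem{KP} N. Kosovali\'c, B. Pigott, Self-excited vibrations for damped and delayed 1-dimensional wave equations, \emph{J. Dynam. Differential Equations} 31 (2019); Self-excited vibrations for damped and delayed higher dimensional wave equations, \emph{Discrete Contin. Dyn. Syst.} 39 (2019).
\bibitem{LR} C. Laurent, I. Rivas, Periodic solutions for weakly damped systems, arXiv:2605.18321.
\bibitem{Le} G. Lebeau, \'Equation des ondes amorties, in \emph{Algebraic and Geometric Methods in Mathematical Physics}, Kluwer, 1996.
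\bibitem{Ren} M. Renardy, A centre manifold theorem for hyperbolic PDEs, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 122 (1992).
\bibitem{Su} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, \emph{Invent. Math.} 36 (1976).
\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.
\end{thebibliography}

\end{document}
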